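# Constant exact Bayesian adaptation with block priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest constant in the posterior contraction radius over Sobolev balls and construct a block prior that attains it without knowledge of the smoothness or the radius. The constant is $(2+1/(2\alpha))^{2\alpha/(2\alpha+1)}$ times Pinsker's. A second block prior, free of the sample size, has a posterior mean that attains Pinsker's constant and a posterior that contracts with twice that constant. The upper bounds hold in a general framework covering density estimation, white noise, the Gaussian sequence model, regression and spectral density estimation. Matching lower bounds, valid for all priors, are proved for white noise and density estimation.

## 1. Introduction

How close to the truth can a posterior distribution concentrate, and can it do so when the smoothness is unknown? We answer both questions up to a factor $1+o(1)$ for the Sobolev balls
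$$E_\alpha(Q)=\Big\{\theta:\sum_{j\ge1}j^{2\alpha}\theta_j^2\le Q^2\Big\}.$$
Put $\kappa=2\alpha/(2\alpha+1)$ and $\varepsilon_n^2=n^{-\kappa}$. We say that a posterior *contracts with constant $M$* on a class $\Theta$ if
$$\sup_{\theta_0\in\Theta}\mathbb E_{\theta_0}\Pi\big(\|\theta-\theta_0\|^2>M\varepsilon_n^2\mid X\big)\longrightarrow0. \tag{1}$$

Gao and Zhou (2016) constructed an adaptive block prior for which (1) holds in five models, with an unspecified $M$. Outside white noise, their prior is truncated using a known bound on $Q$ and a known lower bound on $\alpha$. They require $\alpha>1/2$ in regression and density estimation, and $\alpha>3/2$ in spectral density estimation.

Other adaptive results without logarithmic factors include Hoffmann, Rousseau and Schmidt-Hieber (2015), Gao, van der Vaart and Zhou (2020) and Han (2021). Yano and Komaki (2016) obtained the correct dependence on $Q$ in the sequence model. Recent developments include Agapiou and Castillo (2024), Dolera, Favaro and Giordano (2026) and Norets and Stenborg Petterson (2026). These works concern rates and do not identify the best $M$. Song (2020) studied sharp contraction constants for sparse normal means, where a posterior can match the frequentist minimax constant.

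For point estimation on $E_\alpha(Q)$, Pinsker (1980) found the optimal constant
$$\mathsf P_0=\big((2\alpha+1)Q^2\big)^{1-\kappa}\big(\alpha/(\alpha+1)\big)^{\kappa}.$$
Blockwise shrinkage attains it adaptively (Efromovich and Pinsker, 1984; Cavalier and Tsybakov, 2001). The closest Bayesian result we know is that of Yano and Komaki (2017). They show that products of Stein's improper priors are sharply adaptive for Kullback–Leibler prediction in the sequence model.

Our results are stated in terms of
$$\mathsf P_\gamma=(1+\gamma/\kappa)^\kappa\,\mathsf P_0,\qquad 0\le\gamma\le1 .$$
Note that $\mathsf P_0<\mathsf P_1<2\mathsf P_0$. For instance, $\mathsf P_1\approx1.84\,\mathsf P_0$ when $\alpha=1$.

1. An adaptive prior $\Pi_1$ satisfies (1) for every $M>\mathsf P_1$. In white noise and density estimation, no prior satisfies (1) with $M<\mathsf P_1$, even if it depends on $n$, $\alpha$ and $Q$. In particular, a posterior cannot contract with Pinsker's constant.
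2. An adaptive prior $\Pi_0$, free of $n$, has a posterior mean attaining $\mathsf P_0$ and satisfies (1) for every $M>2\mathsf P_0$. In the same two models, and under a mild moment condition, the factor 2 is unavoidable for priors with an efficient posterior mean.
3. Neither prior uses a bound on $\alpha$ or $Q$. Regression is covered for all $\alpha>0$, including unbounded regression functions. Spectral density estimation is covered for all $\alpha>1/2$.

The upper bounds follow from a Gaussian approximation of the posterior with Wasserstein error $o(\varepsilon_n)$. Bhattacharya and Pati (2015) and Shang and Cheng (2018) gave Gaussian approximations for Gaussian process priors. Here the prior is hierarchical and adaptive, and the quadratic expansion of the log-likelihood may have a polynomially growing remainder.

Section 2 states the general results and Section 3 applies them. Section 4 discusses consequences and limitations. Sections 5 and 6 contain the proofs.

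### 1.1. Notation

The number $n$ is the Fisher information per coefficient, a known multiple of the sample size. We write $N=n\varepsilon_n^2=n^{1/(2\alpha+1)}$. The norm $\|\cdot\|$ is that of $\ell^2$ or $L^2[0,1]$. The trigonometric basis is $\{\phi_j\}$, with $\phi_1=1$. The quadratic Wasserstein distance is $W_2$ and the Kullback–Leibler divergence is $\mathrm{KL}$.

Constants $C$ may depend on the model and the class $\Theta$, and inequalities are asserted for large $n$. All limits, including $o_P$ and $O_P$ statements, are uniform over $\theta_0\in\Theta$. "W.h.p." means with probability tending to one. A quantity is *negligible* if it is $O(Nn^{-\eta})$ for some $\eta>0$.

## 2. Main results

### 2.1. Background

Suppose $Y\sim N(\theta_0,1/n)$ and $t=n\theta_0^2$. A centered Gaussian prior gives a posterior of the form $N(xY,x/n)$. Its mean has risk $((1-x)^2t+x^2)/n$ and its variance is $x/n$. The risk plus $\gamma$ times the variance is minimized over $x\ge0$ at
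$$x=\Big(1-\frac{c}{1+t}\Big)_+,\qquad c=1+\gamma/2. \tag{2}$$
The case $\gamma=0$ measures the error of the posterior mean, and $\gamma=1$ measures that of a posterior draw. The latter therefore calls for more shrinkage.

Pinsker's weights $x_j=(1-(j/J)^\alpha)_+$ lead to
$$\sigma_\gamma=\int_0^1\big[(1-y^\alpha)^2+\gamma(1-y^\alpha)\big]dy=\frac{2\alpha^2(1+\gamma/\kappa)}{(\alpha+1)(2\alpha+1)} .$$
A direct calculation gives
$$Q^2J^{-2\alpha}+\sigma_\gamma J/n=\mathsf P_\gamma\varepsilon_n^2\qquad\text{for}\quad J=(2\alpha Q^2n/\sigma_\gamma)^{1/(2\alpha+1)}. \tag{3}$$
The symbols $c$ and $J$ keep these meanings throughout.

### 2.2. The block prior

Set $l_1=1$ and
$$\rho_k=1/\log(el_k),\qquad d_k=\lceil\rho_kl_k\rceil,\qquad l_{k+1}=l_k+d_k .$$
The $k$th block is $\{l_k,\dots,l_{k+1}-1\}$, and $\boldsymbol\theta_k$ is the corresponding subvector of $\theta$. Under $\bar\Pi$ the blocks are independent, with $\boldsymbol\theta_k\mid A_k\sim N(0,A_kI_{d_k})$. The law of $A_k\ge0$ is proportional to
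$$\delta_0(dA)+e^{-\rho_kd_k-A}(1+nA)^{-\gamma d_k/4}\,dA. \tag{4}$$
The prior is
$$\Pi_\gamma(d\theta)\propto\omega(\theta)\,\bar\Pi(d\theta),$$
where $\omega$ is a fixed weight with values in $[0,1]$, specified for each model in Section 3. It does not depend on $\alpha$ or $Q$. For $\gamma=0$ it does not depend on $n$ either.

Independent Gaussian scale mixtures on blocks are taken from Gao and Zhou (2016). The slowly growing blocks follow Cavalier and Tsybakov (2001), and powers of $1+nA$ appear in Strawderman (1971). The exponent in (4) is chosen so that the posterior selects the shrinkage (2).

### 2.3. Adaptive posterior contraction with the exact constant

Let the data $X$ have law $P_\theta$ with density $p_\theta$, and let $\Theta\subset E_\alpha(Q)$. The following objects are used only in the analysis.

Let $K$ be the first index with $l_{K+1}>N\log^4n$, and put $m=l_{K+1}-1$. Then $m\asymp N\log^4n$ and $K\le C\log^2n$. Identify $\mathbb R^m$ with the sequences vanishing after coordinate $m$, and let $\theta_0^m$ be the projection of $\theta_0$ on it. Write
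$$h=\theta-\theta_0^m,\qquad r=\theta_0-\theta_0^m,\qquad \mathcal B=\{\theta\in\mathbb R^m:\|\theta-\theta_0\|\le\varepsilon_n\log^6n\}.$$
Note that $n\|r\|^2\le nQ^2m^{-2\alpha}=o(N)$.

We assume that there is $\eta>0$ such that, for each $\theta_0\in\Theta$, some random vector $Z\in\mathbb R^m$ and some event $\Omega$ holding w.h.p. satisfy the following.

**(A) Expansion.** For $\theta\in\mathcal B$ we have $\omega(\theta)\ge1/C$ and
$$\log\frac{p_\theta}{p_{\theta_0}}(X)=b_n+\sqrt n\langle Z,h\rangle-\frac n2\|h\|^2-nU(\theta)+R(\theta).$$
Here $b_n$ does not depend on $\theta$, $b_n\ge-N$ w.h.p., and
$$0\le U(\theta)\le C\big(\langle\theta_0,\theta-\theta_0\rangle^2+\|\theta-\theta_0\|^4\big),\qquad \mathbb E_{\theta_0}\big[e^{n^\eta|R(\theta)|}1_\Omega\big]\le e^N .$$

**(B) Noise.** Put $\zeta_k=\langle\mathbf Z_k,\boldsymbol\theta_{0k}\rangle/\|\boldsymbol\theta_{0k}\|$, with $0/0=0$, and $e_k=\big|\|\mathbf Z_k\|^2-d_k\big|+\zeta_k^2$. Then w.h.p.
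$$\Delta:=\sum_{k\le K}e_k\le Nn^{-\eta}.$$

**(C) Testing.** There are tests $\varphi_n$ with $\mathbb E_{\theta_0}\varphi_n\to0$ and
$$\omega(\theta)\,\mathbb E_\theta(1-\varphi_n)\le e^{-N\log^2n}\qquad\text{for all }\theta\in\mathbb R^m\setminus\mathcal B .$$

Define
$$t_k=\frac{n\|\boldsymbol\theta_{0k}\|^2}{d_k},\qquad\lambda_k=\Big(1-\frac c{1+t_k}\Big)_+,\qquad Y=\theta_0^m+\frac Z{\sqrt n}.$$
Let $G=\bigotimes_{k\le K}N(\lambda_k\mathbf Y_k,\lambda_kI_{d_k}/n)$, a law on $\mathbb R^m$.

**Theorem 2.1.** *Let $\gamma\in[0,1]$ and assume (A)–(C). Then w.h.p. $\Pi_\gamma(\mathcal B^c\mid X)\le e^{-N}$ and*
$$W_2^2\big(\Pi_\gamma(\cdot\mid X),G\big)+\int_{\mathcal B}U\,d\Pi_\gamma(\theta\mid X)\le C\varepsilon_n^2(\log n)^{-\kappa/2}.$$

Let $\hat\theta$ be the posterior mean, and put
$$L_n=\frac1n\sum_{k\ge1}d_k\big[(1-\lambda_k)^2t_k+\lambda_k^2\big],\qquad V_n=\frac1n\sum_{k\ge1}d_k\lambda_k .$$

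**Theorem 2.2.** *Under the same assumptions, $\|\hat\theta-\theta_0\|^2=L_n+o_P(\varepsilon_n^2)$ and*
$$\int\Big[\big(\|\theta-\hat\theta\|-\sqrt{V_n}\big)^2+\big(\|\theta-\theta_0\|-\sqrt{L_n+V_n}\big)^2\Big]d\Pi_\gamma(\theta\mid X)=o_P(\varepsilon_n^2).$$
*Moreover $L_n+\gamma V_n\le(\mathsf P_\gamma+o(1))\varepsilon_n^2$, and $L_n=V_n$ when $\gamma=0$. Consequently:*

1. *$\Pi_1$ satisfies (1) for every $M>\mathsf P_1$.*
2. *$\Pi_0$ satisfies (1) for every $M>2\mathsf P_0$. Its posterior mean satisfies $\|\hat\theta-\theta_0\|^2\le(\mathsf P_0+o_P(1))\varepsilon_n^2$.*

### 2.4. A lower bound for all priors

In the next theorem $f$ denotes either the signal in white noise, with $\Theta=E_\alpha(Q)$, or the square root of the density, with the class $\Theta$ of Section 3.1. Priors are arbitrary probability measures on $L^2$ in the first case and on positive densities in the second.

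**Theorem 2.3.** *Suppose that a sequence of priors $\Pi^{(n)}$ satisfies (1) for the loss $\|f-f_0\|^2$. Then $M\ge\mathsf P_1$.*

*Suppose in addition that $\int\|f-f_0\|^2d\Pi^{(n)}(f\mid X)=O_P(\varepsilon_n^2)$, and that the posterior mean satisfies $\|\hat f-f_0\|^2\le M'\varepsilon_n^2$ w.h.p. Then*
$$(1-\gamma)M'+\gamma M\ge\mathsf P_\gamma\qquad\text{for all }\gamma\in[0,1]. \tag{5}$$
*In particular $M'\ge\mathsf P_0$. If every $M'>\mathsf P_0$ is admissible, then $M\ge2\mathsf P_0$.*

**Remark 2.1.** A posterior draw has twice the Bayes risk of the posterior mean when the truth is drawn from the prior in use. This classical identity gives no bound for an arbitrary prior under a minimax criterion, and indeed $\mathsf P_1<2\mathsf P_0$.

## 3. Applications

### 3.1. Density estimation

We observe $T$ independent draws from the density $q_\theta^2$ on $[0,1]$, where
$$q_\theta=\theta_*+\sum_{j\ge1}\theta_j\phi_{j+1},\qquad\theta_*=(1-\|\theta\|^2)^{1/2}.$$
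Take $n=4T$ and $\omega(\theta)=1\{\|\theta\|<1,\ q_\theta>0\}$. For $q_-\in(0,1)$, which the prior does not use, let
$$\Theta=\{\theta\in E_\alpha(Q):\|\theta\|<1,\ q_\theta\ge q_-\}.$$

**Theorem 3.1.** *For $\alpha>1/2$ and $Q>0$, conditions (A)–(C) hold. The conclusions of Theorem 2.2 also hold with $q_\theta$ in place of $\theta$, that is, in Hellinger distance.*

**Remark 3.1.** Gao and Zhou expand the log-density. We expand the square root because it stabilizes the Fisher information, as in Nussbaum (1996). For $\alpha>1/2$ the periodic Sobolev space is a Banach algebra. Each of their classes is therefore contained in one of ours, with the same $\alpha$ and a different radius.

### 3.2. White noise and Gaussian sequence

We observe $Y_j=\theta_j+Z_j/\sqrt n$, $j\ge1$, with independent standard normal $Z_j$. This is equivalent to observing $\sum_j\theta_j\phi_j$ in white noise. Take $\omega=1$.

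**Theorem 3.2.** *Conditions (A)–(C) hold on $E_\alpha(Q)$ for all $\alpha,Q>0$.*

### 3.3. Gaussian regression

We observe $n$ independent pairs $(X_i,f(X_i)+\epsilon_i)$. Here $X_i$ is uniform on $[0,1]$, $\epsilon_i\sim N(0,1)$ is independent of $X_i$, and $f=\sum_j\theta_j\phi_j$. Take $\omega=1$.

**Theorem 3.3.** *Conditions (A)–(C) hold on $E_\alpha(Q)$ for all $\alpha,Q>0$.*

### 3.4. Spectral density estimation

Let $\Gamma(g)$ be the $T\times T$ matrix with entries $\int_0^1g(x)e^{2\pi i(s-t)x}dx$. We observe $X\sim N(0,\Gamma(e^f))$, where $f=\sum_j\theta_j\psi_j$, $\psi_1=1$ and $\psi_{j+1}(x)=\sqrt2\cos(2\pi jx)$. Take $n=T/2$ and
$$\omega(\theta)=\exp\big(-\exp(e^{\|\theta\|_1})\big).$$
This soft penalty replaces truncation at a known radius. The posterior uses the exact Gaussian likelihood.

**Theorem 3.4.** *Conditions (A)–(C) hold on $E_\alpha(Q)$ for all $\alpha>1/2$ and $Q>0$.*

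## 4. Discussion

### 4.1. Credible balls

Under $\Pi_0$, Theorem 2.2 shows that a credible ball of fixed level around $\hat\theta$ has radius $\sqrt{V_n}+o_P(\varepsilon_n)$. The error $\|\hat\theta-\theta_0\|$ has the same expansion. Consider truths with $V_n\ge\varepsilon_n^2/C$. Multiplying the radius by any fixed number above one gives coverage tending to one. Multiplying it by any fixed number below one gives coverage tending to zero.

### 4.2. Extension to Besov balls

Theorem 2.1 and the expansions in Theorem 2.2 use the ellipsoid only through the bounds $\|\theta_0\|\le Q$ and $\sum_{j>x}\theta_{0j}^2\le Q^2x^{-2\alpha}$. These bounds also give $L_n+V_n=O(\varepsilon_n^2)$. In white noise and regression, the expansions therefore hold on the sequence balls $B^\alpha_{p,q}$ with $p\ge2$.

### 4.3. Limitations

Condition (A) requires more of the model than the divergence bounds of Gao and Zhou, although all five of their models satisfy it. Our conclusions hold in probability, and we do not prove exponential tails at the sharp radius. We prove the lower bound for white noise and density estimation only. This suffices to show that the constants of Theorem 2.2 cannot be improved in the general framework. Finally, $\Pi_1$ depends on $n$, and the best constant among adaptive priors free of $n$ remains open.

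## 5. Proofs of main results

### 5.1. Proof of Theorem 2.1

We use the Gibbs variational principle, as in Zhang (2006) and Catoni (2007). For a probability measure $\mu$ and a function $g$ with $0<\int e^gd\mu<\infty$,
$$-\log\int e^g\,d\mu=\min_\nu\Big\{\mathrm{KL}(\nu\|\mu)-\int g\,d\nu\Big\}, \tag{6}$$
and the minimizer is $\nu\propto e^g\mu$. We also use Talagrand's (1996) inequality: if $G'$ is Gaussian with covariance at most $I/n$, then $nW_2^2(\nu,G')\le2\,\mathrm{KL}(\nu\|G')$.

By (A), Fubini's theorem and Markov's inequality, w.h.p.
$$\int_{\mathcal B}e^{n^\eta|R|}\,d\bar\Pi\le e^{2N}. \tag{7}$$
We work on the event where (7), $b_n\ge-N$ and $\Delta\le Nn^{-\eta}$ all hold. On it, $|\|Z\|^2-m|\le\Delta$.

Put $s_k=n\|\mathbf Y_k\|^2/d_k$. For $u\in[0,1)$ define
$$H(s,u)=s(1-u)-c\log(1-u),\qquad\Psi_k(u)=H(1+t_k,u)-H(1+t_k,\lambda_k).$$

**Lemma 5.1.** *For $k\le K$ and $u\in[0,1)$, we have $\Psi_k(u)\ge(1+t_k)(u-\lambda_k)^2/2$ and*
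$$\tfrac12d_k\Psi_k(u)-4e_k\le d_k\big[H(s_k,u)-H(s_k,\lambda_k)\big]\le\tfrac32d_k\Psi_k(u)+4e_k .$$

*Proof.* Drop the index $k$. If $1+t\le c$, then $\lambda=0$ and $\Psi(u)\ge c(-u-\log(1-u))\ge cu^2/2$.

If $1+t>c$, put $x=(1-u)/(1-\lambda)\le(1+t)/c$. Then
$$\Psi(u)=c(x-1-\log x)\ge\frac{c(x-1)^2}{2\max(1,x)}\ge\frac{(1+t)(u-\lambda)^2}2 .$$

For the second claim, note that
$$d(s-1-t)=\|\mathbf Z\|^2-d+2\sqrt{dt}\,\zeta. \tag{8}$$
The middle term of the claim differs from $d\Psi(u)$ by $d(s-1-t)(\lambda-u)$. This has modulus at most $|\|\mathbf Z\|^2-d|+dt(u-\lambda)^2/4+4\zeta^2$, which is at most $d\Psi(u)/2+4e$. ∎

Put $\rho=1/\log(en)$ and $\Lambda=N(\log n)^{-\kappa/2}$. For $k\le K$ we have $\rho_k\ge\rho$.

**Lemma 5.2.** *We have $\sum_kd_k\min(\sqrt\rho,t_k)\le C\Lambda$ and $\sum_kd_k\min(\rho_k,t_k^2)\le C\sqrt\rho\,\Lambda$.*

*Proof.* Splitting at $l_k=x$ bounds the first sum by $2x\sqrt\rho+nQ^2x^{-2\alpha}$. Take $x=N(\log n)^{1/(4\alpha+2)}$.

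In the second sum, blocks with $l_k\le\sqrt N$ contribute at most $2\sqrt N$. For the other blocks $\rho_k\le C\rho$, so $\min(\rho_k,t_k^2)\le C\sqrt\rho\min(\sqrt\rho,t_k)$. ∎

**Step 1: the Gaussian variational problem.** Regard $\bar\Pi$ as a law of $(A,\theta)$. Up to null sets, $\theta\in\mathbb R^m$ means that $A_k=0$ for all $k>K$. Put $u_k=nA_k/(1+nA_k)$ and
$$\mu=\bigotimes_{k\le K}\tfrac12(\delta_0+e^{-A}dA),\qquad G_A=\bigotimes_{k\le K}N(u_k\mathbf Y_k,u_kI_{d_k}/n).$$
Let $z$ be the product of the total masses of the measures (4). Since $\rho_kd_k\ge l_k/\log^2(el_k)$, we have $1\le z\le C$.

For laws $\nu$ of $(A,\theta)$ with $\theta\in\mathcal B$, define
$$F(\nu)=\mathrm{KL}(\nu\|\bar\Pi)-\int\ell\,d\nu,\qquad\ell(\theta)=\tfrac12\|Z\|^2-\tfrac n2\|\theta-Y\|^2 .$$
Here $\ell=\sqrt n\langle Z,h\rangle-n\|h\|^2/2$ is the Gaussian part of (A).

By conjugacy, multiplying $N(0,A_kI_{d_k})$ by $e^{-n\|\boldsymbol\theta_k-\mathbf Y_k\|^2/2}$ gives the $k$th factor of $G_A$ times $(1-u_k)^{d_k/2}e^{-d_ks_k(1-u_k)/2}$. Together with (4), this yields $F(\nu)=F_0+D(\nu)$, where
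$$F_0=\tfrac12\sum_{k\le K}d_kH(s_k,\lambda_k)-\tfrac12\|Z\|^2+\log z-K\log2,$$
$$D(\nu)=\mathrm{KL}(\nu\|\mu\otimes G_A)+\int\sum_{k\le K}d_k\Big[\rho_k1_{\{u_k>0\}}+\tfrac12\big(H(s_k,u_k)-H(s_k,\lambda_k)\big)\Big]d\nu .$$

We claim that
$$F_0\le CN\log n. \tag{9}$$
By (8) and $1-\lambda_k\le c/(1+t_k)$, replacing $s_k$ by $1+t_k$ in $F_0$ changes it by at most $\Delta+c\sqrt{m\Delta}$, which is negligible. For $l_k\le N$ use $H(1+t_k,\lambda_k)\le c+c\log(1+t_k)\le C\log n$. For $l_k>N$ use $H(1+t_k,\lambda_k)\le1+t_k$ and $\sum_{l_k>N}d_kt_k\le Q^2N$. Since $\|Z\|^2\ge m-\Delta$, (9) follows.

**Step 2: a trial distribution.** Put $\tau_k=\lambda_k/(1-\lambda_k)\le t_k$ and $S=\{k\le K:\tau_k^2>\rho_k\}$. Define $\nu_0$ as follows. The $A_k$ are independent, uniform on $[\tau_k/n,\tau_k/n+n^{-2}]$ for $k\in S$, and zero otherwise. Given $A$, draw $\theta$ from $G_A$. Then, with $\xi$ standard normal,
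$$\mathbf h_k=-(1-u_k)\boldsymbol\theta_{0k}+u_k\mathbf Z_k/\sqrt n+\sqrt{u_k/n}\,\boldsymbol\xi_k .$$
We have $(1-u_k)t_k\le2$ for all $k\le K$. Indeed, $1-u_k\le c/(1+t_k)$ on $S$, and $t_k\le2$ off $S$. Also $\sum_k|\langle\boldsymbol\theta_{0k},\mathbf Z_k\rangle|\le Q\sqrt\Delta$. Hence
$$\int\|\theta-\theta_0\|^4d\nu_0\le\frac{Cm^2}{n^2},\qquad\int\langle\theta_0,\theta-\theta_0\rangle^2d\nu_0\le C\Big(\frac{m^2}{n^2}+\frac{\Delta+1}n\Big).$$
It follows that $\nu_0(\mathcal B)\ge1/2$. It also follows that $n\int U\,d\nu_1$ is negligible, where $\nu_1=\nu_0(\cdot\mid\mathcal B)$.

Under $\nu_0$ we have $A_k\le Q^2+1$. The density of $\nu_1$ with respect to $\mu\otimes G_A$ is therefore at most $2(Cn^2)^K$, and $\mathrm{KL}(\nu_1\|\mu\otimes G_A)\le C\log^3n$.

For $k\in S$, write $H(s,u_k)=s/(1+nA_k)+c\log(1+nA_k)$ to see that $\Psi_k(u_k)\le c/n$. For $k\notin S$,
$$\Psi_k(0)=c\big(\tau_k-\log(1+\tau_k)\big)\le c\tau_k^2/2 .$$
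Lemmas 5.1 and 5.2 now give
$$D(\nu_1)\le C\sum_kd_k\min(\rho_k,t_k^2)+2\Delta+C\log^3n\le C\sqrt\rho\,\Lambda. \tag{10}$$

**Step 3: comparison with the posterior.** Let $\hat\nu$ be the posterior law of $(A,\theta)$, conditioned on $\mathcal B$. By (6) and (A), it minimizes
$$\Phi(\nu)=F(\nu)+\int(nU-R-\log\omega)\,d\nu .$$
By (6), (7) and $\ell\le\|Z\|^2/2\le m$, every $\nu$ supported on $\mathcal B$ satisfies
$$n^\eta\int|R|\,d\nu\le\mathrm{KL}(\nu\|\bar\Pi)+2N\le F(\nu)+3m .$$
The divergence of $\hat\nu$ is finite by (7). Thus
$$(1-n^{-\eta})F(\hat\nu)+n\!\int\! U\,d\hat\nu-\frac{3m}{n^\eta}\le\Phi(\hat\nu)\le\Phi(\nu_1)\le(1+n^{-\eta})F(\nu_1)+n\!\int\! U\,d\nu_1+\frac{3m}{n^\eta}+C .$$
Insert $F=F_0+D$. By (9) and (10), the terms $2n^{-\eta}F_0$ and $6mn^{-\eta}$ are bounded by negligible quantities, and
$$\Phi(\hat\nu)\le CN\log n. \tag{11}$$
Bounding $D(\hat\nu)$ from below by Lemma 5.1, we obtain
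$$\mathrm{KL}(\hat\nu\|\mu\otimes G_A)+\int\sum_{k\le K}d_k\big[\rho1_{\{u_k>0\}}+(1+t_k)(u_k-\lambda_k)^2\big]d\hat\nu+n\int U\,d\hat\nu\le C\sqrt\rho\,\Lambda. \tag{12}$$

**Step 4: transport.** The chain rule for $\mathrm{KL}$, Talagrand's inequality and (12) give
$$n\int W_2^2\big(\hat\nu(\cdot\mid A),G_A\big)\,d\hat\nu\le C\Lambda .$$
Coupling $G_A$ and $G$ through the same standard normal vector gives
$$nW_2^2(G_A,G)\le\sum_{k\le K}\big[n\|\mathbf Y_k\|^2(u_k-\lambda_k)^2+d_k|u_k-\lambda_k|\big].$$
Here $n\|\mathbf Y_k\|^2\le2d_k(1+t_k)+2e_k$. Moreover,
$$|u_k-\lambda_k|\le\rho^{-1/2}\big[\rho1_{\{u_k>0\}}+(u_k-\lambda_k)^2\big]+\min(\sqrt\rho,t_k).$$
This is clear if $|u_k-\lambda_k|>\sqrt\rho$ or $u_k>0$. In the remaining case $|u_k-\lambda_k|=\lambda_k\le\min(\sqrt\rho,t_k)$.

By (12), Lemma 5.2 and the convexity of $W_2^2$ under mixtures, the $\theta$-marginal of $\hat\nu$ satisfies $nW_2^2(\hat\nu,G)\le C\Lambda$.

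**Step 5: the complement of $\mathcal B$.** By (6) and (11),
$$\int\omega\,\frac{p_\theta}{p_{\theta_0}}\,d\bar\Pi\ge e^{b_n-\Phi(\hat\nu)}\ge e^{-CN\log n}.$$
From (4),
$$\bar\Pi(\theta\notin\mathbb R^m)\le\sum_{k>K}e^{-\rho_kd_k}\le e^{-N\log^2n/C},\qquad\Big(\int\|\theta\|^4d\bar\Pi\Big)^{1/2}\le C\sum_kd_ke^{-\rho_kd_k/2}\le C .$$
Apply (C) on $\mathbb R^m\setminus\mathcal B$ and the Cauchy–Schwarz inequality off $\mathbb R^m$. This gives
$$\mathbb E_{\theta_0}\Big[(1-\varphi_n)\int_{\mathcal B^c}(1+\|\theta-\theta_0\|^2)\,\omega\,\frac{p_\theta}{p_{\theta_0}}\,d\bar\Pi\Big]\le e^{-N\log^2n/C}.$$
By Markov's inequality, w.h.p.
$$\int_{\mathcal B^c}(1+\|\theta-\theta_0\|^2)\,d\Pi_\gamma(\theta\mid X)\le e^{-N}.$$
Hence $W_2^2(\Pi_\gamma(\cdot\mid X),\hat\nu)\le Ce^{-N}$. Together with Step 4 and (12), this proves the theorem. ∎

### 5.2. Proof of Theorem 2.2

By (2), $\lambda_k$ minimizes $(1-x)^2t_k+x^2+\gamma x$ over $x\ge0$. Compare it with $x_k=(1-(l_k/J)^\alpha)_+$. For $j$ in block $k$ we have $(1-x_k)^2\le(j/J)^{2\alpha}$. Therefore
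$$L_n+\gamma V_n\le Q^2J^{-2\alpha}+\frac1n\sum_kd_k(x_k^2+\gamma x_k).$$
Since $\max_{l_k\le J}d_k=o(J)$, the last sum is a Riemann sum equal to $J(\sigma_\gamma+o(1))$. Now (3) gives the stated bound.

For $\gamma=0$ we have $\lambda_k=t_k/(1+t_k)$, and substitution gives $L_n=V_n$. For every $\gamma$, it follows that $L_n+V_n=O(\varepsilon_n^2)$.

Let $\tilde\theta$ be the mean of $G$. Then
$$n\|\tilde\theta-\theta_0\|^2=\sum_{k\le K}\Big[(1-\lambda_k)^2d_kt_k+\lambda_k^2\|\mathbf Z_k\|^2-2\lambda_k(1-\lambda_k)\sqrt{d_kt_k}\,\zeta_k\Big]+n\|r\|^2 .$$
The blocks $k>K$ contribute at most $n\|r\|^2$ to each of $nL_n$ and $nV_n$. The display therefore differs from $nL_n$ by at most $\Delta+c\sqrt{m\Delta}+2n\|r\|^2=o_P(N)$. Likewise, the total variance of $G$ is $V_n+o(\varepsilon_n^2)$.

By the Gaussian Poincaré inequality, $\|\theta-\theta_0\|$ and $\|\theta-\tilde\theta\|$ have variances at most $1/n=o(\varepsilon_n^2)$ under $G$. So the asserted expansions hold for $G$ and $\tilde\theta$. They pass to the posterior by Theorem 2.1, because norms are 1-Lipschitz and $\|\hat\theta-\tilde\theta\|\le W_2(\Pi_\gamma(\cdot\mid X),G)$. The two consequences follow from Markov's inequality. ∎

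### 5.3. Proof of Theorem 2.3

We bound the posterior variance from below by the covariance between the posterior mean and the score. In white noise this is Stein's (1981) identity, applied to posterior means in the manner of Leung and Barron (2006). For densities we use a leave-one-out argument related to Watanabe's (2010) equations of state. We then combine this bound with the van Trees argument (Gill and Levit, 1995) under a prior of Pinsker's type.

**Step 1: a random truth.** Fix $\gamma\in[0,1]$ and a small $\delta>0$. Put
$$\mathcal J=\{j:\delta J<j\le(1-\delta)J\},\qquad t_j=c(J/j)^\alpha-1\quad(j\in\mathcal J).$$
In this subsection $t_j$ has this meaning. The $t_j$ are bounded and bounded away from zero.

Take independent $\theta_{0j}\sim N(0,t_j/n)$ for $j\in\mathcal J$, and set the other coordinates to zero. We have
$$\int_0^1y^{2\alpha}(cy^{-\alpha}-1)\,dy=\frac{\sigma_\gamma}{2\alpha}. \tag{13}$$
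By (3) and (13), the mean of $B(\theta_0)=\sum_jj^{2\alpha}\theta_{0j}^2$ converges to a number below $Q^2$. Choose $Q_1^2$ strictly between the two. The weights $j^{2\alpha}t_j/n$ are of order $1/N$, so Bernstein's inequality gives $\mathbb P(B(\theta_0)>Q_1^2)\le e^{-N/C}$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to one on $[0,Q_1^2]$ and to zero on $[Q^2,\infty)$. Multiply the Gaussian density by $\chi(B(\theta_0))^2$ and normalize. From now on $\theta_0$ has this law, and $\mathbb E$ averages over both $\theta_0$ and $X$.

On the support of this law, $\|\theta_0\|\le C\varepsilon_n$. In the density model this gives $\|f_0-1\|_\infty\le C\sqrt N\varepsilon_n\to0$. So the support lies in $\Theta$ in both models.

**Step 2: restricting the prior.** Let $\mathcal C$ be the ball of radius $C\varepsilon_n$ around $0$ in white noise, and around $1$ in density estimation. For large $C$, (1) implies that $\Pi^{(n)}(\mathcal C^c\mid X)=o_P(1)$.

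Condition the prior on $\mathcal C$. Denote the resulting posterior by $\pi_X$, its mean by $\bar f$, and its total variance by $V(\pi_X)=\int\|f-\bar f\|^2d\pi_X$. All squared distances are now $O(\varepsilon_n^2)$, so (1) implies
$$\mathbb E\|\bar f-f_0\|^2+\mathbb EV(\pi_X)\le(M+o(1))\varepsilon_n^2 .$$
Under the additional assumptions, the Cauchy–Schwarz inequality gives
$$\|\hat f-\bar f\|\le\int_{\mathcal C^c}\|f-\bar f\|\,d\Pi^{(n)}(f\mid X)=o_P(\varepsilon_n).$$
Hence $\mathbb E\|\bar f-f_0\|^2\le(M'+o(1))\varepsilon_n^2$. It therefore suffices to prove
$$\liminf_{\delta\to0}\ \liminf_{n\to\infty}\ \varepsilon_n^{-2}\big[\mathbb E\|\bar f-f_0\|^2+\gamma\,\mathbb EV(\pi_X)\big]\ge\mathsf P_\gamma. \tag{14}$$
The case $\gamma=1$ needs no additional assumption. The last assertion of the theorem follows from (5) by letting $\gamma\downarrow0$, since $(\mathsf P_\gamma-\mathsf P_0)/\gamma\to\mathsf P_0$.

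**Step 3: the posterior variance.** Let $\theta_j(f)$ be the $j$th coefficient of $f$, and put $\bar\theta_j=\theta_j(\bar f)$. Let $\dot\ell_j$ be the derivative of the log-likelihood with respect to $\theta_j$ at $\theta_0$. We claim that
$$\frac1n\sum_{j\in\mathcal J}\mathbb E\,\bar\theta_j\dot\ell_j\le\mathbb EV(\pi_X)+o(\varepsilon_n^2). \tag{15}$$

In white noise, $\dot\ell_j=n(Y_j-\theta_{0j})$ and $\partial\bar\theta_j/\partial Y_j=n\operatorname{Var}_{\pi_X}(\theta_j)$. Gaussian integration by parts gives (15).

In density estimation, $\partial_jf_0=\phi_{j+1}-\theta_{0j}/\theta_{0*}$ and $\dot\ell_j=2\sum_i(\partial_jf_0/f_0)(X_i)$. Put
$$g_f=\sum_{j\in\mathcal J}\theta_j(f)\,\partial_jf_0/f_0 .$$
For $f\in\mathcal C$ we have $\int g_ff_0^2=0$ and $\|g_f\|_\infty\le\beta:=C\sqrt N\varepsilon_n\to0$.

Let $\pi$ be the posterior given $X_2,\dots,X_T$, and let $\pi^x(df)\propto f(x)^2\pi(df)$. By symmetry and $n=4T$, the left side of (15) equals
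$$\tfrac12\,\mathbb E\int\big[\pi^x(g_f(x))-\pi(g_f(x))\big]f_0(x)^2\,dx .$$
Let $a(x)$ and $v(x)$ be the mean and variance of $f(x)$ under $\pi$. Suppressing $x$, the bracket equals
$$\frac{2a\operatorname{Cov}_\pi(g_f,f)+\operatorname{Cov}_\pi\big(g_f,(f-a)^2\big)}{a^2+v}.$$
Where $a\ge1-\beta^{1/4}$, this is at most $(2+o(1))(v\operatorname{Var}_\pi g_f)^{1/2}+C\beta v$. The remaining set has Lebesgue measure at most $C\varepsilon_n^2\beta^{-1/2}$, and on it the bracket is at most $2\beta$. Furthermore, $\int v=V(\pi)\le C\varepsilon_n^2$ and
$$\int f_0^2\operatorname{Var}_\pi g_f=\sum_{j\in\mathcal J}\operatorname{Var}_\pi\theta_j+\theta_{0*}^{-2}\operatorname{Var}_\pi\langle\theta,\theta_0\rangle\le(1+o(1))V(\pi).$$
The Cauchy–Schwarz inequality now gives (15) with $V(\pi)$ in place of $V(\pi_X)$.

To compare the two variances, put $\hat p=\pi(f^2)$. Since $\|f^2-f'^2\|_1\le2\|f-f'\|$ for root densities,
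$$\int\|\pi^x-\pi\|_1f_0(x)^2dx\le2\|f_0^2-\hat p\|_1+\int\|f^2-\hat p\|_1\,d\pi\le C\varepsilon_n .$$
As $V(\pi)=\frac12\iint\|f-f'\|^2d\pi\,d\pi$, we get $\mathbb EV(\pi)=\mathbb EV(\pi_X)+O(\varepsilon_n^3)$. This proves (15).

**Step 4: the van Trees argument.** The score of the joint density of $(\theta_0,X)$ is
$$S_j=\dot\ell_j-n\theta_{0j}/t_j+2\,\partial_j\log\chi(B(\theta_0)).$$
By Step 1, the last term has exponentially small second moment. In both models $\mathbb E[\dot\ell_j\mid\theta_0]=0$ and $\mathbb E\dot\ell_j^2=n(1+o(1))$. Hence, uniformly in $j\in\mathcal J$,
$$\mathbb E\theta_{0j}^2=(t_j+o(1))/n,\qquad\mathbb ES_j^2=n(1+1/t_j+o(1)).$$
Integration by parts gives $\mathbb E\bar\theta_jS_j=0$ and $\mathbb E\theta_{0j}S_j=-1$.

The first identity yields $\mathbb E\bar\theta_j\dot\ell_j/n=\mathbb E\bar\theta_j\theta_{0j}/t_j+o(1/n)$. Put $a_j=1-\gamma/(2t_j)$. The two identities and the Cauchy–Schwarz inequality give $\mathbb E(\bar\theta_j-a_j\theta_{0j})^2\ge a_j^2/\mathbb ES_j^2$. Therefore
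$$\begin{aligned}\mathbb E(\bar\theta_j-\theta_{0j})^2+\frac\gamma n\mathbb E\bar\theta_j\dot\ell_j&=\mathbb E(\bar\theta_j-a_j\theta_{0j})^2+(1-a_j^2)\,\mathbb E\theta_{0j}^2+o(1/n)\\&\ge\frac1n\Big[t_j-\frac{(t_j-\gamma/2)^2}{1+t_j}+o(1)\Big]\\&=\frac1n\big[(j/J)^{2\alpha}t_j+x_j^2+\gamma x_j+o(1)\big],\end{aligned}$$
where $x_j=(t_j-\gamma/2)/(1+t_j)=1-(j/J)^\alpha$.

Sum over $\mathcal J$, apply (15), and let $n\to\infty$ and then $\delta\to0$. By (13) and (3), the right side is asymptotic to
$$\frac Jn\Big(\frac{\sigma_\gamma}{2\alpha}+\sigma_\gamma\Big)=Q^2J^{-2\alpha}+\frac{\sigma_\gamma J}n=\mathsf P_\gamma\varepsilon_n^2 .$$
This proves (14). ∎

## 6. Proofs for the applications

We identify coefficient sequences with functions. In each model $b_n$ will have mean $o(N)$ and variance $o(N)$, which gives $b_n\ge-N$ w.h.p. When $\alpha>1/2$, the Cauchy–Schwarz inequality gives, for some $\eta_0>0$ and all $\theta\in\mathcal B$,
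$$\sum_j|\theta_j-\theta_{0j}|\le\sqrt m\,\varepsilon_n\log^6n+Cm^{1/2-\alpha}\le\delta_n:=n^{-\eta_0}. \tag{16}$$

**Lemma 6.1.** *Suppose that $Z$ is centered, $\|\operatorname{Cov}Z\|_{\rm op}\le C$, the sum $\sum_{j\le m}|\operatorname{Var}Z_j-1|$ is negligible, and $|\operatorname{cum}(Z_i,Z_i,Z_j,Z_j)|\le C/n$. Then (B) holds.*

*Proof.* We have $\operatorname{Cov}(Z_i^2,Z_j^2)=2\operatorname{Cov}(Z_i,Z_j)^2+\operatorname{cum}(Z_i,Z_i,Z_j,Z_j)$. Hence $\operatorname{Var}\|\mathbf Z_k\|^2\le Cd_k+Cd_k^2/n\le Cd_k$. Also $\mathbb E\zeta_k^2\le C$. Thus
$$\mathbb E\Delta\le\sum_j|\operatorname{Var}Z_j-1|+C\sqrt{Km}+CK,$$
which is negligible. Apply Markov's inequality. ∎

### 6.1. Proof of Theorem 3.1

Write $q_0=q_{\theta_0}$, and let $P$ denote expectation under $q_0^2$. Since $\theta_{0*}=\int q_0\ge q_-$, we have on $\mathcal B$ that $\|\theta\|<1$ and
$$|\theta_*-\theta_{0*}|\le\big(2|\langle\theta_0,\theta-\theta_0\rangle|+\|\theta-\theta_0\|^2\big)/q_- .$$
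So $U=(\theta_*-\theta_{0*})^2/2$ has the bound required in (A). By (16), the function $v=q_\theta/q_0-1$ satisfies $\|v\|_\infty\le C\delta_n$. In particular $\omega=1$ on $\mathcal B$.

Put $w=Pv^2=\|h\|^2+\|r\|^2+2U$. Then $Pv=-w/2$ and $nw\le CN\log^{12}n$. Let $k=2\log(1+v)-2v$. Since $n=4T$, the log-likelihood ratio equals
$$2\sum_i(v-Pv)(X_i)-\frac{nw}2+\sum_i(k-Pk)(X_i)+T(Pk+w).$$
This is the expansion in (A), with
$$Z_j=\frac1{\sqrt T}\sum_i\Big(\frac{\phi_{j+1}}{q_0}(X_i)-\theta_{0j}\Big),\qquad b_n=-2\sum_i\Big(\frac r{q_0}-P\frac r{q_0}\Big)(X_i)-\frac n2\|r\|^2,$$
$$R=2(\theta_*-\theta_{0*})\sum_i\Big(\frac1{q_0(X_i)}-\theta_{0*}\Big)+\sum_i(k-Pk)(X_i)+T(Pk+w).$$

Let $\Omega$ be the event that the first sum in $R$ has modulus at most $\sqrt n\log n$. On $\Omega$ the first term of $R$ is $O(\sqrt N\log^7n)$, which is negligible. The third term is $O(\delta_nnw)$, also negligible. For the second, use $|k|\le2v^2$. If $\eta<\eta_0$, the inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
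$$\mathbb E\exp\Big(n^\eta\Big|\sum_i(k-Pk)(X_i)\Big|\Big)\le2\exp(Cn^{2\eta}\delta_n^2\,nw)=e^{o(N)}.$$
Thus (A) holds for small $\eta$.

The summands of $Z_j$ are bounded, and $\operatorname{Cov}Z=I-\theta_0^m(\theta_0^m)^\top$. Lemma 6.1 gives (B).

For (C) we use the tests of Le Cam and Birgé (Ghosal, Ghosh and van der Vaart, 2000, Section 7). For any root density $q_1$, there is a test of $q_0$ against $\{q:\|q-q_1\|\le\|q_1-q_0\|/2\}$ with both errors at most $\exp(-T\|q_1-q_0\|^2/C)$.

The functions $q_\theta$ with $\theta\in\mathbb R^m\setminus\mathcal B$ and $\omega(\theta)=1$ lie in the unit ball of a space of dimension $m+1$. They therefore contain an $\varepsilon_n$-net of log-cardinality at most $Cm\log n\le CN\log^5n$. Each is at distance at least $\varepsilon_n\log^6n$ from $q_0$. The maximum of the tests over the net satisfies (C).

Finally, Theorem 2.1 and $|\theta_*-\theta_{0*}|\le1$ give $\int(\theta_*-\theta_{0*})^2d\Pi_\gamma(\theta\mid X)=o_P(\varepsilon_n^2)$. Since $\|q_\theta-q_0\|^2=\|\theta-\theta_0\|^2+(\theta_*-\theta_{0*})^2$, the Hellinger statements follow. ∎

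### 6.2. Proof of Theorem 3.2

Take $Z=\sqrt n(Y_j-\theta_{0j})_{j\le m}$. Condition (A) holds with $U=R=0$ and
$$b_n=-n\sum_{j>m}\theta_{0j}(Y_j-\theta_{0j})-\frac n2\|r\|^2 .$$
Lemma 6.1 gives (B).

Let $\varphi_n=1\{\|Z\|^2>2m\}$, which vanishes w.h.p. under $\theta_0$. Under $\theta\in\mathbb R^m\setminus\mathcal B$, we have $Z=\sqrt n\,h+\xi$ with $\xi\sim N(0,I_m)$ and $\sqrt n\|h\|\ge\frac12\sqrt N\log^6n$. Acceptance then requires $\|\xi\|\ge\frac14\sqrt N\log^6n$. This has probability at most $e^{-N\log^{12}n/C}$, so (C) holds. ∎

### 6.3. Proof of Theorem 3.3

Let $\phi=(\phi_1,\dots,\phi_m)^\top$ and $\hat\Sigma=n^{-1}\sum_i\phi(X_i)\phi(X_i)^\top$. The expansion in (A) holds with $U=0$ and
$$Z=\frac1{\sqrt n}\sum_i\big(\epsilon_i+r(X_i)\big)\phi(X_i),\qquad R=-\frac n2h^\top(\hat\Sigma-I)h,\qquad b_n=-\sum_i\Big(\epsilon_ir(X_i)+\frac{r(X_i)^2}2\Big).$$
In this model we control $b_n$ through its first moment: $\mathbb E|b_n|\le\sqrt n\|r\|+n\|r\|^2/2=o(N)$.

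Since $\|\phi(x)\|^2\le2m$, the matrix Chernoff inequality (Tropp, 2012) gives
$$\mathbb P(\|\hat\Sigma-I\|_{\rm op}>x)\le2m\,e^{-nx^2/(Cm)},\qquad0<x\le1 .$$
Take $\Omega=\{\|\hat\Sigma-I\|_{\rm op}\le\sqrt{m/n}\,\log n\}$. For every $\alpha>0$, the remainder $R$ is negligible on $\Omega$, uniformly over $\mathcal B$. This proves (A).

Write $Z=Z'+Z''$, where $Z'$ contains the terms $\epsilon_i$. Lemma 6.1 applies to $Z'$. By orthogonality $Z''$ is centered, and $\mathbb E\|Z''\|^2\le2m\|r\|^2$. The value of $\Delta$ for $Z$ is at most twice its value for $Z'$, plus $2\|Z'\|\|Z''\|+3\|Z''\|^2=O_P(m\varepsilon_n)$. This proves (B).

Reject when $\Omega$ fails or $\|Z\|^2>2m$. Under $\theta\in\mathbb R^m$ and given the design, the statistic $Z$ has the law of $\sqrt n\,\hat\Sigma h+\hat\Sigma^{1/2}\xi$. The argument of Section 6.2 gives (C). ∎

### 6.4. Proof of Theorem 3.4

Put $g_0=e^{f_0}$ and $\Gamma_0=\Gamma(g_0)$. The function $g_0$ is bounded above and away from zero. Its Fourier coefficients satisfy $\sum_k|k||\hat g_0(k)|^2\le C$. Indeed, this sum is a constant multiple of
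$$\iint\frac{|g_0(x)-g_0(y)|^2}{\sin^2\pi(x-y)}\,dx\,dy,$$
and $|g_0(x)-g_0(y)|\le C|f_0(x)-f_0(y)|$.

For bounded, real, even $a$, define $\mathbf M(a)=\Gamma_0^{-1/2}\Gamma(g_0a)\Gamma_0^{-1/2}$. Since $\Gamma$ preserves positivity and $\|\Gamma(a)\|_F^2\le T\|a\|^2$,
$$\|\mathbf M(a)\|_{\rm op}\le\|a\|_\infty,\qquad\|\mathbf M(a)\|_F\le C\sqrt T\|a\| .$$

**Lemma 6.2.** *If $a\in\operatorname{span}(\psi_1,\dots,\psi_m)$ and $b$ is bounded, real and even, then*
$$\Big|\operatorname{tr}\mathbf M(a)\mathbf M(b)-T\int ab\Big|\le C\sqrt T\,\|a\|\big(\sqrt m\,\|b\|+\|b\|_\infty\big).$$

*Proof.* The matrix $\Gamma(a)$ represents multiplication by $a$, compressed by the projection $\mathcal P$ on $T$ consecutive Fourier modes. Hence $\Gamma(g_0a)-\Gamma_0\Gamma(a)=\mathcal Pg_0(I-\mathcal P)a\mathcal P$. The squared Hilbert–Schmidt norm of $\mathcal Pg_0(I-\mathcal P)$ is $\sum_k\min(|k|,T)|\hat g_0(k)|^2\le C$. Therefore
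$$\|\Gamma_0^{-1}\Gamma(g_0a)-\Gamma(a)\|_F\le C\|a\|_\infty,$$
and the same holds for $b$. Also,
$$\operatorname{tr}\Gamma(a)\Gamma(b)=\sum_{|k|<m}(T-|k|)\hat a(k)\hat b(-k)=T\int ab+O(m\|a\|\|b\|).$$
Combine these bounds, using $\|a\|_\infty\le\sqrt{2m}\|a\|$ and $m\le T$. ∎

Let $W=\Gamma_0^{-1/2}X$, which is standard normal under $\theta_0$. Put $\mathcal Q(B)=W^\top BW-\operatorname{tr}B$ and
$$Z_j=\mathcal Q(\mathbf M(\psi_j))/\sqrt{2T}.$$
We use two standard bounds for symmetric $B$ and standard normal $W$:
$$\log\mathbb Ee^{s\mathcal Q(B)}\le2s^2\|B\|_F^2\quad\text{if }|s|\|B\|_{\rm op}\le\tfrac14, \tag{17}$$
$$\mathbb P(|\mathcal Q(B)|>x)\le2\exp\Big(-\frac1C\min\Big\{\frac{x^2}{\|B\|_F^2},\frac x{\|B\|_{\rm op}}\Big\}\Big). \tag{18}$$

*Condition (B).* Lemma 6.2 gives $\|\operatorname{Cov}Z-I\|_{\rm op}\le C\sqrt{m/T}$. Each fourth cumulant is $O(T^{-2})$ times a fixed sum of traces of products of four matrices $\mathbf M(\psi_j)$. It is therefore $O(1/T)$, and Lemma 6.1 applies.

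*Condition (A).* On $\mathcal B$, (16) shows that $\|\theta\|_1\le C$, so $\omega\ge1/C$. Put $y=f-f_0=h-r$ and $\mathbf M=\mathbf M(e^y-1)$. Then $\|\mathbf M\|_{\rm op}\le C\delta_n$ and $T\|y\|^2\le CN\log^{12}n$.

Since $x/(1+x)-\log(1+x)=-x^2/2+O(|x|^3)$, the log-likelihood ratio is
$$\tfrac12\mathcal Q\big(I-(I+\mathbf M)^{-1}\big)-\tfrac14\|\mathbf M\|_F^2\,(1+O(\delta_n)).$$
We have $I-(I+\mathbf M)^{-1}=\mathbf M(h)-\mathbf M(r)+B$, where
$$B=\mathbf M(e^y-1-y)-\mathbf M^2(I+\mathbf M)^{-1},\qquad\|B\|_{\rm op}\le C\delta_n^2,\qquad\|B\|_F\le C\delta_n\sqrt T\|y\| .$$
By Lemma 6.2 and $\int hr=0$, the norm $\|\mathbf M\|_F^2$ differs from $T\|h\|^2+\|\mathbf M(r)\|_F^2$ by a negligible amount.

Since $n=T/2$, the expansion in (A) holds with $U=0$ and
$$b_n=-\tfrac12\mathcal Q(\mathbf M(r))-\tfrac14\|\mathbf M(r)\|_F^2 .$$
The remainder $R$ is $\mathcal Q(B)/2$ plus a negligible deterministic term. Now (17) gives the exponential moment bound for small $\eta$.

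*Condition (C).* Take $\varphi_n=1\{\|Z\|^2>2m\}$, and let $\theta\in\mathbb R^m\setminus\mathcal B$. If $\|\theta\|_1>\log\log n$, then $\omega(\theta)\le e^{-n}$ and there is nothing to prove.

Otherwise $e^{\|y\|_\infty}\le L:=\log^2n$. Put $a=h/\|h\|$. Since $\|y\|>\varepsilon_n\log^6n$ and $\|r\|\le Q\varepsilon_n$,
$$\int a(e^y-1)\ge\frac{\|y\|^2/L-L\|r\|\|y\|}{\|h\|}\ge\frac{\|y\|}{2L}.$$
Under $\theta$ we have $W\sim N(0,\mathbf M(e^y))$. By Lemma 6.2,
$$\mathbb E_\theta\langle Z,a\rangle=\frac{\operatorname{tr}\mathbf M(a)\mathbf M(e^y-1)}{\sqrt{2T}}\ge\frac{\sqrt T\|y\|}{CL}\ge\frac{\sqrt N\log^4n}C .$$
The last expression is of larger order than $\sqrt m$.

The variable $\langle Z,a\rangle-\mathbb E_\theta\langle Z,a\rangle$ is a centered quadratic form in a standard normal vector. Its matrix has Frobenius norm at most $CL$ and operator norm at most $CL\sqrt{m/T}$. Acceptance implies $\langle Z,a\rangle\le\sqrt{2m}$, so (18) gives
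$$\mathbb E_\theta(1-\varphi_n)\le2\exp\big(-\min\{N\log^4n,\sqrt T\}/C\big)\le e^{-N\log^2n}.$$
The last step uses $\sqrt T\asymp N^{\alpha+1/2}$ and $\alpha>1/2$. ∎
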